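\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PPAD}{\mathsf{PPAD}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\title{The Complexity of Team Zero-Sum Games with Many Players}
\author{Claude}
\date{Autonomous unpublished manuscript}

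\begin{document}
\maketitle

\begin{abstract}
In a general-sum game with $n$ players, finding an $\epsilon$-approximate Nash equilibrium takes $2^{\Omega(n)}$ payoff queries and is $\PPAD$-complete, even with two actions per player and constant $\epsilon$. Anagnostides, Panageas, Sandholm, and Yan recently showed that team zero-sum games are also $\PPAD$-complete when $\epsilon$ is inverse polynomial, and they asked whether an approximation scheme exists.

We show that at constant precision team zero-sum games are exponentially easier than general-sum games. For $n$ players, $k$ actions each, and a team payoff in $[0,1]$, the randomized query complexity of an $\epsilon$-approximate Nash equilibrium is $k^{\Theta(\min\{n,1/\epsilon\})}$, up to a factor $O(\log n)$. We also find such an equilibrium in time $\poly(n)\cdot\exp(O(\epsilon^{-5}\log^2k))$. For bounded $k$ this is an efficient polynomial-time approximation scheme, for teams of any size and with no assumption on the form of the payoff.

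Both algorithms come from a structural theorem: for every default profile, there is an $\epsilon$-approximate equilibrium in which the expected number of players who leave the default is at most $1/\epsilon$. Its proof extends the potential argument from one team to two, by letting one of the teams move backward in time. The matching lower bound comes from a min-max construction that loses only constant factors in dimension and precision.
\end{abstract}

\section{Introduction}

Two kinds of games have long been known to admit fast algorithms for approximate equilibria. In two-player zero-sum games the reason is duality. In identical-interest games the reason is a potential: if the common payoff lies in $[0,1]$, then at most $1/\epsilon$ successive moves can each raise it by $\epsilon$, however many players there are. A \emph{team zero-sum game} \citep{SK97,SV19} combines the two. One group of independent players wants a payoff $u$ to be large, and another wants it to be small. Both arguments then appear to fail. There is no minimax theorem, and each team can undo the progress of the other forever.

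Recent work confirms this at high precision. Building on \citet{BC26}, \citet{APSY26} and \citet{BCCH26b} proved that finding an $\epsilon$-approximate Nash equilibrium is $\PPAD$-complete for inverse polynomial $\epsilon$, already in $2$ vs.\ $2$ games. In that regime the team structure does not help. \citet{APSY26} left constant precision open, and asked whether there is a polynomial-time approximation scheme (PTAS).

For general-sum games, the most severe obstacle at constant precision is the number of players. With $n$ players and only two actions each, the problem is $\PPAD$-complete for succinct games \citep{Rub15}, and it requires $2^{\Omega(n)}$ payoff queries \citep{Bab16,CCT17,Rub16}. In particular, no learning procedure based on observed payoffs finds an equilibrium quickly in all such games. Teams are often large, so it matters whether they suffer from the same obstacle. To our knowledge, polynomial dependence on $n$ was known for unrestricted payoffs only when one of the teams has at most one member \citep{AKPVM23}.

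\subsection{Our results}

We show that the obstacle disappears in all team zero-sum games, and we determine what replaces it. Throughout, there are $n$ players in total, each has $k\ge2$ actions, and $u$ is an arbitrary function from $[k]^n$ to $[0,1]$. Let $Q(n,k,\epsilon)$ be the number of evaluations of $u$ that a randomized algorithm needs, in the worst case, to find an $\epsilon$-approximate Nash equilibrium with probability $2/3$.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that, for all $n,k\ge2$ and $0<\epsilon\le1/4$,
\[
\tfrac1{20}\,k^{\,c\min\{n,1/\epsilon\}}\;\le\;Q(n,k,\epsilon)\;\le\;k^{\,C\min\{n,1/\epsilon\}}\log(2n).
\]
\end{theorem}

Thus a game with any number of players behaves like a game with $\Theta(1/\epsilon)$ players. For fixed $\epsilon$, the number of queries is polynomial in $k$ and logarithmic in $n$. The algorithm only needs to observe the payoffs of uniformly random action profiles, and the observations may be noisy. The lower bound holds for adaptive algorithms with unlimited computation. The dependence on $n$ is also polynomial in running time.

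\begin{theorem}\label{thm:time-intro}
There is a randomized algorithm that, given oracle access to $u$, finds an $\epsilon$-approximate Nash equilibrium in time $\poly(n)\cdot\exp(O(\epsilon^{-5}\log^2k))$.
\end{theorem}

For bounded $k$, the running time is $\poly(n)\cdot2^{\poly(1/\epsilon)}$, so this is an efficient PTAS (EPTAS). It applies to every succinct representation from which $u$ can be evaluated, such as polymatrix games, polynomials, and circuits. By Theorem~\ref{thm:main}, no black-box algorithm can avoid an exponential dependence on $1/\epsilon$. When $k$ is unbounded our running time is quasipolynomial in $k$, and we do not settle whether a PTAS exists in that case. Table~\ref{tab} summarizes the picture.

\begin{table}[t]
\centering\small
\caption{Finding an $\epsilon$-approximate Nash equilibrium with $n$ players and payoffs in $[0,1]$.}
\label{tab}
\medskip
\begin{tabular}{@{}llll@{}}
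\toprule
\textbf{Games}&\textbf{Precision}&\textbf{Complexity}&\textbf{Reference}\\
\midrule
General-sum, $k=2$&constant&$2^{\Omega(n)}$ queries; $\PPAD$-complete&\citet{Rub15,Rub16}\\
Team vs.\ one adversary&any&FPTAS, given expected payoffs&\citet{AKPVM23}\\
Team vs.\ team&$1/\poly$&$\PPAD$-complete&\citet{APSY26}\\
Team vs.\ team&any&$k^{\Theta(\min\{n,1/\epsilon\})}$ queries, up to $\log n$&\textbf{Theorem~\ref{thm:main}}\\
Team vs.\ team, $k=O(1)$&any&EPTAS&\textbf{Theorem~\ref{thm:time-intro}}\\
\bottomrule
\end{tabular}
\end{table}

Both algorithms rest on the following fact about equilibria.

\begin{theorem}\label{thm:structure-intro}
Fix a team zero-sum game, any mixed profile $\pi$, and any $\epsilon>0$. There is an $\epsilon$-approximate Nash equilibrium in which each player $i$ plays $\pi_i$ with probability $1-\rho_i$ and some other strategy with probability $\rho_i$, where $\sum_i\rho_i\le1/\epsilon$.
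\end{theorem}

For a single team this is what the potential argument gives, with the same constant. Adding an opposing team costs nothing. In a general-sum game, on the other hand, all $n$ players may have to move.

\paragraph{Implications for multiagent reinforcement learning}
Because the query algorithm tolerates noise, it extends to finite-horizon team zero-sum Markov games. With a generative model, a Nash equilibrium can be learned from a number of samples that is logarithmic in the number of agents (Corollary~\ref{cor:markov}).

\subsection{Technical approach}

\paragraph{Running one team backward in time}
Improving moves of the minimizers decrease $u$, and improving moves of the maximizers increase it. But a maximizer's move, \emph{read in reverse}, also decreases $u$. We therefore look for a sequence of profiles in which the minimizers start at $\pi$ and improve going forward, while the maximizers end at $\pi$ and improve going backward. Such a sequence solves a two-point boundary value problem, and Brouwer's theorem provides one. Along it $u$ is monotone, so the two teams together move a total of at most $1/\epsilon$. A long sequence must then contain a profile at which hardly anyone moves.

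\paragraph{From structure to algorithms}
Take $\pi$ to be uniform. At the equilibrium of Theorem~\ref{thm:structure-intro}, all relevant expected payoffs are essentially determined by the means of $u$ conditioned on the actions of $O(1/\epsilon)$ players. These means can all be estimated from $k^{O(1/\epsilon)}\log n$ samples. Moreover, by Parseval's identity only $k^{O(1/\epsilon)}$ players can noticeably affect any of them. We identify those players and search over their strategies.

\paragraph{The lower bound}
We use the gadget of \citet{BC26}, which passes a signal through a min-max objective almost without feedback. Each use of the gadget contains copies of a whole hard instance. Using it once per coordinate therefore blows up the dimension polynomially, which would ruin the exponent. We avoid this by building a hard vector field out of just \emph{five} gradient fields, each turned on and off by one scalar switch. Five gadgets then suffice. The construction lives on a product of $m$ simplices, it hides a path of length $k^{\Omega(m)}$, and it can be played by $O(m)$ players at precision $\Omega(1/m)$.

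\subsection{Further related work}

For a single adversary, \citet{AKPVM23} gave a fully polynomial-time approximation scheme, and \citet{Kal23} treated Markov games. \citet{HMN25} studied polymatrix games with several adversaries who do not interact with each other. Other many-player classes with approximation schemes, such as anonymous games \citep{DP15}, restrict how payoffs depend on actions. We make no such restriction. \citet{AS00} showed that few players can be pivotal for a common outcome. Their result concerns a given distribution, whereas Theorem~\ref{thm:structure-intro} locates an equilibrium.

Theorem~\ref{thm:structure-intro} can be viewed as a two-team version of the variational principle of \citet{Eke74}, and it is related in spirit to the saddle point theorem \citep{Rab86}. Our proof uses neither. Its basic step is a thresholded form of the map of \citet{Nash51}. The algorithm of Theorem~\ref{thm:time-intro} also uses two standard tools: noisy influences \citep{OD14} and sparsification by sampling \citep{LMM03,BBP14}.

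The closest earlier lower bound is due to \citet{BCCH26a}. They showed that smooth min-max optimization in dimension $d$ needs $2^{d^{\Omega(1)}}$ queries at inverse polynomial precision. A tight exponent requires a construction without these polynomial losses. Besides the gadget of \citet{BC26}, ours borrows the arrangement of forward, backward, and default directions around a path from \citet{HPV89} and \citet{Rub16}; see also \citet{LS85}. Hiding a path in a sequence of random vectors follows \citet{WS16} and \citet{CDHS20}.

\section{Preliminaries}

\paragraph{Team zero-sum games}
The players are $[n]=\{1,\dots,n\}$, and each has action set $[k]$. Player $i$ has a known sign $\chi_i$, equal to $+1$ for a maximizer and $-1$ for a minimizer. Her utility is $\chi_iu$, where $u:[k]^n\to[0,1]$. A profile is a point $\sigma\in(\Delta_k)^n$, and $u(\sigma)$ is the expected payoff when the players randomize independently. We write $\one_b$ for the point mass on action $b$.

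\begin{definition}
The \emph{regret} of player $i$ at $\sigma$ is $\max_{b\in[k]}\chi_i\bigl(u(b,\sigma_{-i})-u(\sigma)\bigr)$. The profile $\sigma$ is an \emph{$\epsilon$-approximate Nash equilibrium} if every player has regret at most $\epsilon$.
\end{definition}

We always take $\epsilon\le1$. A payoff query returns $u(a)$ for a pure profile $a\in[k]^n$. Note that we normalize the team payoff itself, so every player's utility has range at most $1$. If a polymatrix game is instead normalized edge by edge, then $\epsilon$ must be divided by the range of $u$.

\paragraph{Deviation from a default}
Given a default profile $\pi$, let
\[
\rho_i(\sigma_i)=\max_{b:\,\pi_i(b)>0}\Bigl(1-\frac{\sigma_i(b)}{\pi_i(b)}\Bigr)\in[0,1],
\qquad \rho(\sigma)=\sum_i\rho_i(\sigma_i).
\]
Then $\rho_i(\sigma_i)$ is the least $p$ such that $\sigma_i=(1-p)\pi_i+p\tau_i$ for some $\tau_i\in\Delta_k$. The function $\rho_i$ is continuous and convex, so for all $p\in[0,1]$ and $\tau\in\Delta_k$,
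\begin{equation}\label{eq:rho}
\rho_i\bigl((1-p)\sigma_i+p\tau\bigr)\le\rho_i(\sigma_i)+p.
\end{equation}
For a profile of one team, $\rho$ denotes the sum over that team.

\paragraph{Concentration}
We use Hoeffding's inequality \citep{Hoe63} and the following form of the Chernoff bound. If $X$ is a sum of independent Bernoulli variables and $d\ge6\,\E X$, then $\Pr[X\ge d]\le2^{-d}$.

\section{Equilibria near any default profile}\label{sec:structure}

Let $\cX$ and $\cY$ be the sets of profiles of the minimizers and of the maximizers. Write $\pi=(\pi_-,\pi_+)\in\cX\times\cY$, and fix $\epsilon>0$. We first define a continuous improving move for each team.

\begin{lemma}\label{lem:sweep}
There are continuous maps $\Phi:\cX\times\cY\to\cX$, $\Psi:\cX\times\cY\to\cY$, and $P,P':\cX\times\cY\to[0,\infty)$ such that, for all $(x,y)$,
\begin{align*}
u(\Phi(x,y),y)&\le u(x,y)-\epsilon P(x,y),&\rho(\Phi(x,y))&\le\rho(x)+P(x,y),\\
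u(x,\Psi(x,y))&\ge u(x,y)+\epsilon P'(x,y),&\rho(\Psi(x,y))&\le\rho(y)+P'(x,y).
\end{align*}
If $P(x,y)=P'(x,y)=0$, then $(x,y)$ is an $\epsilon$-approximate Nash equilibrium.
\end{lemma}

\begin{proof}
For a player $i$ and a profile $\sigma$, put
\[
g_b=\max\bigl\{0,\ \chi_i\bigl(u(b,\sigma_{-i})-u(\sigma)\bigr)-\epsilon\bigr\},\qquad G=\sum_bg_b.
\]
An \emph{update} of player $i$ replaces $\sigma_i$ by $(\sigma_i+\sum_bg_b\one_b)/(1+G)$. Its \emph{size} is $p=G/(1+G)$. Both depend continuously on $\sigma$. The update increases $\chi_iu$ by $\sum_bg_b(g_b+\epsilon)/(1+G)\ge\epsilon p$. By \eqref{eq:rho}, it increases $\rho_i$ by at most $p$. If $p=0$, then $i$ does not move and has regret at most $\epsilon$.

Starting from $(x,y)$, update the minimizers once each, one after another in a fixed order, keeping $y$ fixed. Let $\Phi(x,y)$ be the result and $P(x,y)$ the sum of the sizes. Define $\Psi$ and $P'$ in the same way for the maximizers, again starting from $(x,y)$. The four inequalities follow by summing over the updates. If $P=P'=0$, then nobody moves, so every player has regret at most $\epsilon$ at $(x,y)$ itself.
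\end{proof}

We can now prove Theorem~\ref{thm:structure-intro}.

\begin{theorem}\label{thm:structure}
For every $\pi$ and $\epsilon>0$, there is an $\epsilon$-approximate Nash equilibrium $\sigma$ with $\rho(\sigma)\le1/\epsilon$.
\end{theorem}

\begin{proof}
Fix $T\ge1$. Consider the continuous map from $(\cX\times\cY)^T$ to itself that sends $(x_t,y_t)_{t=1}^T$ to $(x'_t,y'_t)_{t=1}^T$, where
\[
x'_1=\pi_-,\quad x'_{t+1}=\Phi(x_t,y_t)\ \ (t<T),\qquad\quad
y'_T=\pi_+,\quad y'_{t-1}=\Psi(x_t,y_t)\ \ (t>1).
\]
By Brouwer's theorem it has a fixed point $(x_t,y_t)_{t=1}^T$. Set $x_{T+1}=\Phi(x_T,y_T)$ and $y_0=\Psi(x_1,y_1)$, and let $P_t,P'_t$ be the values of $P,P'$ at $(x_t,y_t)$. For each $t\in[T]$, Lemma~\ref{lem:sweep} gives
\[
u(x_t,y_{t-1})-\epsilon P'_t\;\ge\;u(x_t,y_t)\;\ge\;u(x_{t+1},y_t)+\epsilon P_t.
\]
These inequalities telescope:
\[
\epsilon\sum_{t=1}^T(P_t+P'_t)\le u(x_1,y_0)-u(x_{T+1},y_T)\le1.
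\]
Since $x_1=\pi_-$ and $y_T=\pi_+$, Lemma~\ref{lem:sweep} also gives $\rho(x_t)\le\sum_{s<t}P_s$ and $\rho(y_t)\le\sum_{s>t}P'_s$. Hence every $(x_t,y_t)$ lies in the compact set $\{\sigma:\rho(\sigma)\le1/\epsilon\}$, and for some $t$ we have $P_t+P'_t\le1/(\epsilon T)$.

Since $T$ is arbitrary, the continuous function $P+P'$ has minimum $0$ on that compact set. A minimizer is the required equilibrium.
\end{proof}

\begin{remark}
The bound is tight up to a constant factor. Take $\lfloor1/(2\epsilon)\rfloor$ maximizers with default action $1$, and let $u$ be the fraction of them who play action $2$. Every $\epsilon$-approximate equilibrium has $\rho_i\ge1/2$ for all of them.
\end{remark}

\section{Algorithms}\label{sec:algorithms}

In this section $\pi$ is the uniform profile. Set
\[
\eta=\epsilon/32,\qquad d=\lceil6(8/\epsilon+1)\rceil,
\]
so that $d=O(1/\epsilon)$ and $2^{-d}\le\eta$. Call a profile $\sigma$ \emph{light} if $\rho(\sigma)\le8/\epsilon+1$. For $S\subseteq[n]$ and $b\in[k]^S$, let $\mu(S,b)=u(b,\pi_{-S})$.

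Given $\sigma$, write $\sigma_i=(1-\rho_i)\pi_i+\rho_i\tau_i$ with $\rho_i=\rho_i(\sigma_i)$. Put each player $i$ in a random set $S$ independently with probability $\rho_i$, and draw $b_i\sim\tau_i$ independently for $i\in S$. By multilinearity and the Chernoff bound,
\begin{equation}\label{eq:mixture}
u(\sigma)=\E\,\mu(S,b),\qquad\text{and}\qquad\Pr[|S|>d]\le\eta\ \text{ if $\sigma$ is light.}
\end{equation}

\subsection{Learning from random play}

A \emph{sample} is a pair $(a,U)$, where $a$ is uniform in $[k]^n$, $U\in[0,1]$, and $\E[U\mid a]=u(a)$. One payoff query yields one sample.

\begin{theorem}\label{thm:samples}
Let $\alpha\in(0,1/2)$. From $k^{O(1/\epsilon)}\log(2n/\alpha)$ independent samples, one can with probability at least $1-\alpha$ determine an $\epsilon$-approximate Nash equilibrium $\sigma$, together with a number within $\epsilon$ of $u(\sigma)$.
\end{theorem}

\begin{proof}
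Given samples $(a^t,U^t)_{t=1}^T$, define for $|S|\le d$
\[
\hat\mu(S,b)=\frac{k^{|S|}}{T}\sum_{t:\ a^t_S=b}U^t.
\]
This is an average of $T$ independent variables in $[0,k^d]$ with mean $\mu(S,b)$. There are at most $(nk+1)^d$ pairs $(S,b)$. By Hoeffding's inequality, some
\[
T=O\bigl(k^{2d}\eta^{-2}(d\log(nk+1)+\log(2/\alpha))\bigr)=k^{O(1/\epsilon)}\log(2n/\alpha)
\]
ensures that, with probability at least $1-\alpha$, all the estimates are accurate to within $\eta$. Assume that they are.

Let $\hat u(\sigma)$ be the expectation of $\hat\mu(S,b)$ under the distribution in \eqref{eq:mixture}, counting the sets with $|S|>d$ as zero. Then $|\hat u(\sigma)-u(\sigma)|\le2\eta=\epsilon/16$ for every light $\sigma$. If $\rho(\sigma)\le2/\epsilon$, then $\sigma$ and all its unilateral deviations are light. So the regrets at $\sigma$ computed from $\hat u$ are accurate to within $\epsilon/8$.

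Output any $\sigma$ with $\rho(\sigma)\le2/\epsilon$ whose estimated regrets are all at most $3\epsilon/4$, together with $\hat u(\sigma)$. Such a profile exists by Theorem~\ref{thm:structure} at precision $\epsilon/2$. Its true regrets are at most $7\epsilon/8$.
\end{proof}

Querying the entire game takes $k^n$ queries. Together with Theorem~\ref{thm:samples}, this proves the upper bound in Theorem~\ref{thm:main}.

Now consider a team zero-sum Markov game with a finite state set $\Omega$, horizon $H$, and rewards $r_h(\omega,a)\in[0,1]$. All players observe the state. A generative model takes $(h,\omega,a)$ and returns the reward and a random next state.

\begin{corollary}\label{cor:markov}
With $|\Omega|\,H\,k^{O(H^2/\epsilon)}\log(2n|\Omega|H)$ calls to a generative model, one can with probability $2/3$ determine Markov policies from which no player can gain more than $\epsilon$ by deviating, from any state and step.
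\end{corollary}

\begin{proof}
Let $\epsilon'=\epsilon/(3H^2)$ and $\hat V_{H+1}=0$. For $h=H,\dots,1$ and each state $\omega$, consider the team zero-sum game $q(a)=r_h(\omega,a)+\E\,\hat V_{h+1}(\omega')$, where $\omega'$ is the next state. Apply Theorem~\ref{thm:samples} to $q/H$ with fresh samples, precision $\epsilon'$, and $\alpha=1/(3|\Omega|H)$. Play the resulting profile at $(h,\omega)$. Let $\hat V_h(\omega)$ be the estimate of its payoff under $q$, clipped to $[0,H-h+1]$.

Suppose that all these runs succeed. By backward induction, the value of the policies at step $h$ is within $(H-h+1)H\epsilon'$ of $\hat V_h$. A deviating player faces a Markov decision process, and by the same induction her optimal value improves on $\hat V_h$ by at most $2(H-h+1)H\epsilon'$. She therefore gains at most $3H^2\epsilon'=\epsilon$.
\end{proof}

\subsection{Reducing the number of players}

We use the orthogonal (Efron--Stein) decomposition $u=\sum_{A\subseteq[n]}u_A$ under the uniform distribution \citep[Chapter~8]{OD14}. The function $u_A$ depends only on the coordinates in $A$ and has mean zero in each of them. Consequently $\mu(S,b)=\sum_{A\subseteq S}u_A(b_A)$ and $\sum_A\norm{u_A}_2^2\le1$, where $\norm{g}_2^2=\E g^2$. Define
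\[
I_i=\sum_{A\ni i}2^{-|A|}\norm{u_A}_2^2,\qquad\kappa=\frac{\eta^2}{(8k)^{d+1}}.
\]

\begin{lemma}\label{lem:kernel}
In time $\poly(n)\,k^{O(1/\epsilon)}$ one can find, with probability at least $0.9$, a set $\cJ$ of at most $2/\kappa=k^{O(1/\epsilon)}$ players with the following property. Every $i\notin\cJ$ has regret at most $\epsilon/16$ at every light profile $\sigma$ with $\sigma_i=\pi_i$.
\end{lemma}

\begin{proof}
Draw $a$ uniformly, and obtain $a'$ from $a$ by resampling each coordinate independently with probability $1/2$. Let $c,c'\in[k]$ be uniform and independent. The expectation $\E[u_A(a)u_{A'}(a')]$ is $2^{-|A|}\norm{u_A}_2^2$ if $A=A'$ and zero otherwise. Hence
\[
\bigl(u(a)-u(c,a_{-i})\bigr)\bigl(u(a')-u(c',a'_{-i})\bigr)\in[-1,1]
\]
has expectation $I_i$. With $O(\kappa^{-2}\log(2n))$ trials per player, we estimate every $I_i$ to within $\kappa/4$ with probability at least $0.9$. Let $\cJ$ consist of the players whose estimate is at least $\kappa/2$. Members of $\cJ$ have $I_i\ge\kappa/4$, and
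\[
\sum_iI_i=\sum_A|A|2^{-|A|}\norm{u_A}_2^2\le\tfrac12.
\]
So $|\cJ|\le2/\kappa$.

If $i\notin\cJ$, then $I_i\le\kappa$. For $A\ni i$ this gives $\norm{u_A}_\infty^2\le k^{|A|}\norm{u_A}_2^2\le(2k)^{|A|}\kappa$. Thus, whenever $i\notin S$ and $|S|\le d$, we have for all $b$ and $c$
\[
\bigl|\mu(S\cup\{i\},(b,c))-\mu(S,b)\bigr|\le\sum_{A\subseteq S}\norm{u_{A\cup\{i\}}}_\infty\le2^d(2k)^{(d+1)/2}\sqrt\kappa\le\eta.
\]
If $\sigma$ is light and $\sigma_i=\pi_i$, then the random set in \eqref{eq:mixture} never contains $i$. Averaging gives $|u(c,\sigma_{-i})-u(\sigma)|\le2\eta$ for every action $c$.
\end{proof}

\subsection{Searching for an equilibrium}

Fix a set $\cJ$ with $|\cJ|\le2/\kappa$ and an integer $\ell$. Give each $i\in\cJ$ a list of $\ell$ strategies, each equal to $\pi_i$ or to a pure action, and let her play their average. Let all other players play $\pi_i$. The resulting profile is a \emph{candidate} if the lists contain at most $8\ell/\epsilon$ pure actions in total. Candidates have $\rho\le8/\epsilon$, so they are light.

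\begin{lemma}\label{lem:sparse}
For a suitable $\ell=O(\epsilon^{-3}\log k)$, there is a candidate at which every player in $\cJ$ has regret at most $3\epsilon/8$.
\end{lemma}

\begin{proof}
Fixing the players outside $\cJ$ at their defaults leaves a team zero-sum game. By Theorem~\ref{thm:structure}, it has an $(\epsilon/4)$-approximate equilibrium $\sigma$ with $\rho(\sigma)\le4/\epsilon$. For $i\in\cJ$ and $j\in\mathbb Z_\ell$, independently let $\zeta_{i,j}$ be $\pi_i$ with probability $1-\rho_i$, and a pure action drawn from $\tau_i$ otherwise. Let $\tilde\sigma_i$ be the average of the $\zeta_{i,j}$. By Markov's inequality, $\tilde\sigma$ is a candidate with probability at least $1/2$.

By multilinearity, $u(\tilde\sigma)$ is the average over $o\in\mathbb Z_\ell^{\cJ}$ of
\[
\frac1\ell\sum_{j\in\mathbb Z_\ell}u\bigl((\zeta_{i,j+o_i})_{i\in\cJ},\pi_{-\cJ}\bigr).
\]
For each $o$, this is an average of $\ell$ independent variables in $[0,1]$ with mean $u(\sigma)$. By Jensen's inequality, Hoeffding's bound on its moment generating function also holds for the average over $o$. Therefore
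\[
\Pr\bigl[|u(\tilde\sigma)-u(\sigma)|>\epsilon/16\bigr]\le2e^{-\ell\epsilon^2/128}.
\]
The same bound holds for $u(c,\tilde\sigma_{-i})-u(c,\sigma_{-i})$, for each $i\in\cJ$ and $c\in[k]$. Choose $\ell=O(\epsilon^{-2}\log(2k/\kappa))=O(\epsilon^{-3}\log k)$ so that these $|\cJ|k+1$ events have total probability less than $1/2$. Then, with positive probability, $\tilde\sigma$ is a candidate and all regrets in $\cJ$ are at most $\epsilon/4+\epsilon/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time-intro}]
Compute $\cJ$ by Lemma~\ref{lem:kernel}, and abort if $|\cJ|>2/\kappa$. The number of candidates is at most
\[
(|\cJ|k+1)^{8\ell/\epsilon}=\exp\bigl(O(\epsilon^{-5}\log^2k)\bigr).
\]
For each candidate, estimate the regrets of the players in $\cJ$ by sampling. Use enough samples that, with probability $0.9$, all estimates are accurate to within $\epsilon/4$. This takes time polynomial in $n$, $|\cJ|$, $k$, and $1/\epsilon$ per candidate.

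Output a candidate whose estimated regrets are all at most $5\epsilon/8$. One exists by Lemma~\ref{lem:sparse}. At this candidate the players in $\cJ$ have regret at most $7\epsilon/8$, and by Lemma~\ref{lem:kernel} the others have regret at most $\epsilon/16$. The algorithm succeeds with probability at least $0.8$.
\end{proof}

\section{A matching lower bound}\label{sec:lower}

Let $m$ be a large integer. In this section, a \emph{constant} is a number that does not depend on $k$ or $m$. We work in $\R^{km}$ with the inner product
\[
\ip{z}{z'}=\frac1m\sum_{j=1}^mz_j\cdot z'_j,
\]
and all norms and gradients refer to it. The set $\cK=(\Delta_k)^m$ lies in the unit ball and has diameter $\sqrt2$. Its vertices are called \emph{words}. Two words that differ in a fraction $\varphi$ of the $m$ positions are at distance $\sqrt{2\varphi}$. On a product of copies of $\cK$ we use the direct-sum inner product.

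A $C^1$ function is \emph{tame} if its absolute value, the norm of its gradient, and the Lipschitz constant of its gradient are bounded by constants on $\cK$, or on the relevant product of copies of $\cK$. Tameness is preserved by sums and products of constantly many functions, and by composition with a fixed smooth function.

\subsection{A hidden path}

\begin{lemma}\label{lem:word}
There is a constant $C_0$ such that, for every linear subspace $E$ of dimension at most $16$, a uniformly random word $e$ satisfies $\Pr[\dist(e,E)\le1/20]\le C_0k^{-m/2}$.
\end{lemma}

\begin{proof}
Cover the unit ball of $E$ by $C_0=41^{16}$ balls of radius $1/20$. If $\dist(e,E)\le1/20$, then $e$ lies within $1/10$ of one of their centers. Two words within $1/10$ of the same center differ in at most $m/50$ positions. The number of words near one center is therefore at most
\[
\sum_{j\le m/50}\binom mjk^j\le2^{0.15m}k^{m/50}\le k^{m/2}.\qedhere
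\]
\end{proof}

Let $N=\lfloor k^{m/50}\rfloor$, and draw independent uniform words $e_0,\dots,e_{N+3}$. The sequence is \emph{separated} if each $e_w$ is at distance more than $1/20$ from the span of any $15$ of the others. By Lemma~\ref{lem:word}, this fails with probability at most $(N+4)^{16}C_0k^{-m/2}$, which tends to $0$ as $m\to\infty$, uniformly in $k$. We assume separation until Section~\ref{sec:queries}. Writing $e(p)=\sum_wp_we_w$, it implies
\begin{equation}\label{eq:sep}
\max_w|p_w-p'_w|\le20\norm{e(p)-e(p')}\quad\text{whenever $p-p'$ has at most $16$ nonzero entries.}
\end{equation}

For $v\in\{0,\dots,N\}$, let $\cP_v$ be the set of probability vectors $p$ supported on $\{w\ge0:|w-v|\le3\}$ whose mean satisfies $|\sum_wwp_w-v|\le1/2$. The \emph{cell} $C_v=e(\cP_v)$ is a compact convex subset of $\cK$ containing $e_v$.

If $p\in\cP_v$ puts mass $t$ on the indices $w\ge v$, then $3t-(1-t)\ge-1/2$, so $t\ge1/8$. The same holds for the indices $w\le v$. Hence
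\begin{equation}\label{eq:sides}
\text{every $p\in\cP_v$ has $p_w\ge1/32$ for some $w\ge v$, and also for some $w\le v$.}
\end{equation}

Put $r=10^{-5}$, $D_v(z)=\dist(z,C_v)$, and $D(z)=\min_vD_v(z)$. A point $z$ is \emph{near $v$} if $D_v(z)\le6r$. It is \emph{terminal} if it is near some $v>N/2$.

\begin{lemma}\label{lem:consecutive}
If $z$ is near both $v$ and $v'$, then $|v-v'|\le1$.
\end{lemma}

\begin{proof}
Choose $p\in\cP_v$ and $p'\in\cP_{v'}$ with $\norm{e(p)-e(p')}\le12r$. By \eqref{eq:sep}, their entries differ by at most $240r$. Since $p$ has an entry of at least $1/7$, the two supports intersect. They therefore comprise at most $14$ indices, all within $9$ of $v$. The means of $p$ and $p'$ then differ by
\[
\Bigl|\sum_w(w-v)(p_w-p'_w)\Bigr|\le14\cdot9\cdot240r<1,
\]
which gives $|v-v'|<2$.
\end{proof}

\subsection{Five switched potentials}

Fix a smooth function $\phi:\R\to[0,1]$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. For $j\in[5]$, let
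\[
b_{j,v}(z)=\phi\bigl(D_v(z)/r-j\bigr).
\]
This cutoff is $1$ when $D_v\le jr$ and $0$ when $D_v\ge(j+1)r$. It is a fixed smooth function of $D_v^2$. The squared distance to a convex set has a $2$-Lipschitz gradient, so $b_{j,v}$ is tame.

We define five pairs $(s_q,\beta_q)$, each consisting of a \emph{switch} and a \emph{potential}. There is a forward pair and a backward pair for each parity $i\in\{0,1\}$, and there is one default pair. Congruences below are modulo $2$.
\begin{align*}
\text{Forward:}&& s&=\sum_{v\equiv i}b_{2,v},
&\beta&=-\tfrac12\sum_{v\equiv i}b_{5,v}\norm{z-e_{v+1}}^2;\\
\text{Backward:}&& s&=\Bigl(\prod_v(1-b_{1,v})\Bigr)\sum_{v\equiv i}b_{4,v},
&\beta&=-\tfrac12\sum_{v\equiv i}b_{5,v}\norm{z-e_{\max\{v-1,0\}}}^2;\\
\text{Default:}&& s&=\prod_v(1-b_{3,v}),
&\beta&=-\tfrac12\norm{z-e_0}^2.
\end{align*}
By Lemma~\ref{lem:consecutive}, each point has a neighborhood on which at most one cell of each parity contributes. So the switches take values in $[0,1]$, and all ten functions are tame, since a local Lipschitz bound on a convex set is a global one. The definitions give three further properties.
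\begin{enumerate}
\item[(S1)] At every $z$, some switch equals $1$. It is a forward switch if $D(z)\le2r$, a backward switch if $2r\le D(z)\le4r$, and the default switch if $D(z)\ge4r$.
\item[(S2)] If $D(z)\le r$, both backward switches vanish. If the default switch is positive, then $D(z)>3r$ and both forward switches vanish.
\item[(S3)] If $s_q(z)>0$, then $\nabla\beta_q(z)=e_\lambda-z$ for an index $\lambda$, which we call the \emph{label} of $q$. The default label is $0$. A forward label is $v+1$ and a backward label is $\max\{v-1,0\}$, where $z$ is near $v$.
\end{enumerate}
For (S3), observe that a positive forward or backward switch forces $D_v(z)<5r$ for some $v$ of its parity. On a neighborhood of $z$ we then have $b_{5,v}=1$, and $b_{5,v'}=0$ for all other $v'$ of that parity.

Call $o\in[0,1]^5$ \emph{consistent with $z$} if $o_q=s_q(z)$ whenever $s_q(z)\in\{0,1\}$. The next lemma shows that no consistent combination of the potentials is stationary before the end of the path.

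\begin{lemma}\label{lem:field}
Let $\gamma=r^2$. If $z\in\cK$ is not terminal and $o$ is consistent with $z$, then some $z'\in\cK$ satisfies
\[
\Bigl\langle\sum_qo_q\nabla\beta_q(z),\ z'-z\Bigr\rangle\ge\gamma.
\]
\end{lemma}

\begin{proof}
By (S1), $\bar o=\sum_qo_q\ge1$. Every $q$ with $o_q>0$ has $s_q(z)>0$, and so has a label. Let $p$ be the distribution of the label when $q$ is drawn with probability $o_q/\bar o$, and let $z'=e(p)\in\cK$. By (S3), the inner product in the statement is $\bar o\norm{z'-z}^2$. It suffices to rule out $\norm{z'-z}\le r$, so suppose that this inequality holds.

If $z$ is near $v$, then $\norm{e(p)-e(p')}\le7r$ for some $p'\in\cP_v$. Since $140r<1/32$, it follows from \eqref{eq:sep} and \eqref{eq:sides} that
\begin{equation}\label{eq:labels}
\text{for every $v$ that $z$ is near, the support of $p$ contains an index $\ge v$ and an index $\le v$.}
\end{equation}

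\emph{Case 1: the default pair has weight zero.} All labels then come from cells that $z$ is near. Let $v$ be the smallest such cell. We have $v\le N/2$ because $z$ is not terminal. By Lemma~\ref{lem:consecutive}, $p$ is supported on $[\max\{v-1,0\},v+2]$. If $v'$ is an integer closest to the mean of $p$, then $v'$ lies in the same interval, and so $p\in\cP_{v'}$. Hence $D(z)\le r$, and the backward switches vanish by (S2). All labels are therefore forward labels, and they are at least $v+1$. This contradicts \eqref{eq:labels}.

\emph{Case 2: the default pair has positive weight.} By (S2), $D(z)>3r$ and there are no forward labels. If all labels are $0$, then $z'=e_0\in C_0$, so $D(z)\le r$, a contradiction. Otherwise some backward label is positive. Let $v$ be the largest cell that $z$ is near. Then $v\ge2$ and all labels are at most $v-1$. This again contradicts \eqref{eq:labels}.
\end{proof}

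\subsection{The min-max objective}

We now make the weights $o_q$ follow the switches, using the gadget of \citet{BC26}. Define
\[
\Gamma(x,y)=\sum_qs_q(x)\bigl(\beta_q(y)-\beta_q(x)\bigr).
\]
Let $L\ge1$ be a constant that serves as the tameness bound for $\Gamma$ and for all $s_q$ and $\beta_q$. Since $\Gamma(x,x)=0$, we have $|\Gamma(x,y)|\le L\norm{x-y}$. Also $\nabla_y\Gamma(x,x)=\sum_qs_q(x)\nabla\beta_q(x)$.

Fix a smooth function $\theta:\R\to[0,1]$ with $\theta=0$ on $(-\infty,5]$, $\theta=1$ on $[6,\infty)$, and $|\theta'|\le2$. For a parameter $\Lambda\ge1$, set
\[
d_0=\frac{\gamma}{6(L+1)},\qquad\delta=\frac{d_0^2}6,\qquad
R=\Bigl\lceil\frac{2L\Lambda+1}\delta\Bigr\rceil,\qquad
A=4+\frac L\delta\bigl(1+\ln(2R+1)\bigr).
\]
As $A$ grows only logarithmically in $\Lambda$, we can fix a constant $\Lambda$ such that
\begin{equation}\label{eq:Lambda}
\Lambda\gamma>8L^2A+1.
\end{equation}
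Finally, let $\xi=\min\{\gamma/2,\ \delta/(2R+1)^2\}$.

The variables form $W=1+10(2R+1)$ \emph{blocks}, each ranging over $\cK$. There is one maximizing block $z$. For each $q\in[5]$ and each integer $j\in[-R,R]$, there are a minimizing block $x_{qj}$ and a maximizing block $y_{qj}$. With $V_q=\sum_j\norm{x_{qj}-y_{qj}}^2$, the objective is
\begin{equation}\label{eq:f}
f=\Lambda\sum_q\theta(V_q)\,\beta_q(z)+\sum_{q,j}\Bigl(s_q(z)\,\Gamma(x_{qj},y_{qj})+j\delta\norm{x_{qj}-y_{qj}}^2\Bigr).
\end{equation}
The function $f$ is tame. Let $M$ be a constant tameness bound for it. A point $Z\in\cK^W$ is \emph{$\xi$-stationary} if
\[
\chi_h\ip{\nabla_hf(Z)}{z'-Z_h}\le\xi\quad\text{for every block $h$ and every $z'\in\cK$,}
\]
where $\chi_h$ is $+1$ for maximizing blocks and $-1$ for minimizing blocks.

\begin{lemma}\label{lem:minmax}
Every $\xi$-stationary point of $f$ has a terminal block.
\end{lemma}

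\begin{proof}
Suppose that no block is terminal. Fix $q$, and write
\[
d_j=\norm{x_{qj}-y_{qj}},\qquad a_j=\Lambda\theta'(V_q)\beta_q(z)+j\delta.
\]
The first term of $a_j$ does not depend on $j$ and has absolute value at most $2L\Lambda$. The gradients in the blocks $x=x_{qj}$ and $y=y_{qj}$ are
\[
\nabla_xf=s_q(z)\nabla_x\Gamma(x,y)+2a_j(x-y),\qquad
\nabla_yf=s_q(z)\nabla_y\Gamma(x,y)+2a_j(y-x).
\]

\emph{Most pairs are close.} If $a_j>0$, apply stationarity of $x$ with $z'=y$. If $a_j<0$, apply stationarity of $y$ with $z'=x$. In both cases we get $2|a_j|d_j^2\le s_q(z)Ld_j+\xi$. When $|a_j|\ge\delta$, it follows that
\begin{equation}\label{eq:close}
d_j\le\frac{s_q(z)L}{2|a_j|}+\sqrt{\frac\xi{2|a_j|}}\le\frac{s_q(z)L}{2|a_j|}+\frac1{2R+1}.
\end{equation}
The numbers $a_j$ are spaced $\delta$ apart. So at most two of them have $|a_j|<\delta$, and for each integer $i\ge1$ at most two have $|a_j|\in[i\delta,(i+1)\delta)$. Using $d_j\le\sqrt2$ for the former and \eqref{eq:close} for the rest, we obtain
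\begin{equation}\label{eq:link}
\sum_jd_j\le A,\qquad\text{and hence}\qquad\Bigl|\sum_j\Gamma(x_{qj},y_{qj})\Bigr|\le LA.
\end{equation}

\emph{If $s_q(z)=0$, then $\theta(V_q)=0$.} Indeed, \eqref{eq:close} gives $V_q\le2\cdot2+1/(2R+1)\le5$.

\emph{If $s_q(z)=1$, then $\theta(V_q)=1$.} By the choice of $R$, at least $1/\delta$ indices $j$ satisfy $|a_j|\le1$. Consider one of them. The point $x=x_{qj}$ is not terminal, and the vector of its own switch values is consistent with it. Lemma~\ref{lem:field} therefore gives $z'\in\cK$ with $\ip{\nabla_y\Gamma(x,x)}{z'-x}\ge\gamma$. By tameness,
\[
\ip{\nabla_y\Gamma(x,y)}{z'-y}\ge\gamma-(1+\sqrt2)Ld_j,
\]
and we also have $2a_j\ip{y-x}{z'-y}\ge-2\sqrt2\,d_j$. Stationarity of $y$ yields $\gamma-3(L+1)d_j\le\xi\le\gamma/2$, that is, $d_j\ge d_0$. Thus $V_q\ge d_0^2/\delta=6$.

\emph{The block $z$ is not stationary.} We have shown that the vector $o_q=\theta(V_q)$ is consistent with $z$. Moreover,
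\[
\nabla_zf=\Lambda\sum_qo_q\nabla\beta_q(z)+\sum_q\nabla s_q(z)\sum_j\Gamma(x_{qj},y_{qj}).
\]
By \eqref{eq:link}, the last double sum has norm at most $5L^2A$. Take $z'$ from Lemma~\ref{lem:field}. Then, by \eqref{eq:Lambda},
\[
\ip{\nabla_zf}{z'-z}\ge\Lambda\gamma-5\sqrt2\,L^2A>1>\xi.
\]
This is a contradiction.
\end{proof}

\subsection{Reducing to a team zero-sum game}

Choose a constant integer $B$ such that $M/B+3M\sqrt{W/B}\le\xi/2$. For each block $h$ and each position $j\in[m]$, create $B$ players with action set $[k]$. They are maximizers or minimizers according to the role of $h$. There are $WBm$ players in all.

A pure profile $a$ defines a point $\hat Z(a)\in\cK^W$, whose entry in block $h$ at position $j$ is the empirical distribution of the actions of the corresponding $B$ players. Set
\begin{equation}\label{eq:u}
u(a)=\frac12+\frac{f(\hat Z(a))}{2M}\in[0,1].
\end{equation}
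For a mixed profile $\sigma$, let $Z(\sigma)=\E_{a\sim\sigma}\hat Z(a)$.

\begin{lemma}\label{lem:game}
If $\epsilon\le\xi/(4MBm)$ and $\sigma$ is an $\epsilon$-approximate Nash equilibrium, then $Z(\sigma)$ is $\xi$-stationary.
\end{lemma}

\begin{proof}
Draw $a\sim\sigma$, and write $\hat Z=\hat Z(a)$ and $Z=Z(\sigma)$. By independence, $\E\|\hat Z-Z\|^2\le W/B$.

Fix a block $h$ and $z'\in\cK$. For each of the $mB$ players $i$ of this block, consider the unilateral deviation to the mixed strategy $z'_j$, where $j$ is her position. Let $\Delta_i$ be the resulting random change in $\hat Z$. It is supported on block $h$, and
\[
\norm{\Delta_i}^2\le\frac2{mB^2},\qquad\sum_i\E[\Delta_i\mid a]=z'-\hat Z_h.
\]
The equilibrium condition gives $\chi_h\E[f(\hat Z+\Delta_i)-f(\hat Z)]\le2M\epsilon$. Replacing this difference by its first-order term changes it by at most $M\norm{\Delta_i}^2/2\le M/(mB^2)$. Summing over $i$,
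\[
\chi_h\,\E\bigl\langle\nabla_hf(\hat Z),z'-\hat Z_h\bigr\rangle\le2MmB\epsilon+M/B.
\]
Replacing $\hat Z$ by $Z$ changes the inner product by at most $3M\|\hat Z-Z\|$. Hence
\[
\chi_h\ip{\nabla_hf(Z)}{z'-Z_h}\le2MmB\epsilon+M/B+3M\sqrt{W/B}\le\xi.\qedhere
\]
\end{proof}

\subsection{Counting queries}\label{sec:queries}

We now drop the assumption that the words are separated. The formulas \eqref{eq:f} and \eqref{eq:u} still make sense. We clip $u$ to $[0,1]$, which has no effect when the words are separated.

\begin{lemma}\label{lem:queries}
There is a constant $m_0$ such that the following holds for all $m\ge m_0$, $k\ge2$, and $\epsilon\le\xi/(4MBm)$. On the random game above, any algorithm that makes at most $N/10$ queries outputs an $\epsilon$-approximate Nash equilibrium with probability at most $1/10$.
\end{lemma}

\begin{proof}
By fixing its random choices, we may assume that the algorithm is deterministic. We may also assume that it makes exactly $T=\lfloor N/10\rfloor$ queries.

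Let $u^{[j]}$ be defined like $u$, but with all cells $v>j$ omitted from the sums and products in the switches and potentials. Then $u^{[j]}$ depends only on $e_0,\dots,e_{j+3}$. Moreover, $u^{[j]}(a)=u(a)$ whenever no block of $\hat Z(a)$ is near a cell $v>j$.

Run the algorithm, answering its $t$-th query $a^t$ with $u^{[3t]}(a^t)$, and let $\sigma$ be its output. Put $Z^t=\hat Z(a^t)$ for $t\le T$, and $Z^{T+1}=Z(\sigma)$. Each $Z^t$ is a function of $e_0,\dots,e_{3t}$. Call the run \emph{lucky} if, for some $t\le T+1$, a block of $Z^t$ is near a cell $v>3t$.

Suppose that a block $z$ of $Z^t$ is near such a cell $v$. By \eqref{eq:sides}, there are $p\in\cP_v$ and $w\in[v,v+3]$ with $p_w\ge1/32$ and $\norm{z-e(p)}\le6r$. So $e_w$ is within $192r<1/20$ of the span of $z$ and the words $e_{w'}$ with $|w'-v|\le3$ and $w'\ne w$. For fixed $t$, block, $v$, and $w$, this span has dimension at most $7$. It is independent of $e_w$, because $w>3t$. By Lemma~\ref{lem:word} and a union bound, the run is lucky with probability at most
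\[
4W(T+1)(N+1)\,C_0k^{-m/2}.
\]
For a large enough $m_0$, this and the probability that separation fails sum to at most $1/10$, and also $3(T+1)\le N/2$.

Now suppose that the words are separated and the run is not lucky. Then all the answers agree with $u$, so $\sigma$ is the output of the algorithm on the true game. No block of $Z(\sigma)$ is near a cell $v>3(T+1)$, so no block is terminal. By Lemmas~\ref{lem:minmax} and~\ref{lem:game}, $\sigma$ is not an $\epsilon$-approximate Nash equilibrium.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let
\[
\nu=\min\{n,1/\epsilon\},\qquad c_1=\min\Bigl\{\frac1{4WB},\frac\xi{4MB}\Bigr\},\qquad m=\lfloor c_1\nu\rfloor.
\]
Suppose first that $m\ge m_0$. The game above has at most $n/4$ players, and $\epsilon\le\xi/(4MBm)$. Add players who do not affect $u$, until there are $\lceil n/2\rceil$ maximizers and $\lfloor n/2\rfloor$ minimizers. By Lemma~\ref{lem:queries},
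\[
Q(n,k,\epsilon)>N/10\ge k^{c_1\nu/100}/20.
\]

Suppose next that $m<m_0$, so that $c_1\nu/m_0\le1$. Let $u=1$ if one designated maximizer plays a uniformly random secret action, and let $u=0$ otherwise. Since $\epsilon\le1/4$, she must put probability at least $3/4$ on that action. An algorithm with $T$ queries therefore succeeds with probability at most $(T+1)/k$. This gives $Q(n,k,\epsilon)\ge2k/3-1\ge k/6\ge k^{c_1\nu/m_0}/6$.

In both cases the theorem holds with $c=c_1/\max\{100,m_0\}$.
\end{proof}

\section{Conclusions and future research}

At inverse polynomial precision, team zero-sum games are as hard as general-sum games. At constant precision they are exponentially easier. The potential argument survives the presence of an opposing team, in the form of an existence theorem. It yields an EPTAS for bounded action sets, and it yields a query bound whose exponent is optimal up to a constant factor.

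Our bounds leave a gap between queries and time. With two actions per player, $2^{\Theta(1/\epsilon)}$ queries are necessary and sufficient up to the factor $\log n$, once $n\ge1/\epsilon$. Our running time is $\poly(n)\,2^{O(1/\epsilon^5)}$. What is the right exponent for time? It would also be interesting to know whether the factor $\log n$ can be removed, and whether natural learning dynamics can attain the bound of Theorem~\ref{thm:main}.

\end{document}
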